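\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\def\beginProof{\par{\bf Proof: }}
\def\endProof{ ${\bf Q.E.D.}$\par}
\def\Sym{\mathrm{Sym}}
\def\F{\mathcal{W}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\Hess{\mathrm{Hess}_{\bf H}\,}
\def\vol{\mathrm{vol}\,}
\def\rk{\mathrm{rk}\,}
\def\Rh{R^{\rm hyper}}
\def\a{\alpha}
\begin{document}

\title{A Koecher principle for quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Koecher principle for quaternionic K\"ahler manifolds of negative scalar curvature and dimension at least 12. On every end of finite volume, the Riemannian curvature and the curvature of every antiselfdual bundle are square integrable, and the coclosed sections in the top degree of Salamon's complex have moderate growth. On a complete manifold of finite volume these sections form a finite dimensional space. No symmetry, curvature bound or growth condition is assumed. The proofs rest on a Poincar\'e inequality which holds with one and the same constant for all closed positive hyperhermitian forms.
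\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

Let $M$ be a quaternionic K\"ahler manifold of dimension $4n$ with $TM\otimes{\bf C}\cong H\otimes E$, and let $\F$ be an antiselfdual Hermitian bundle on $M$. The part of the Dolbeault complex is played here by Salamon's complexes
$$
0\to\Sym^kH\otimes\F\to\Sym^{k+1}H\otimes E^*\otimes\F\to\dots\to
\Sym^{k+2n}H\otimes\Lambda^{2n}E^*\otimes\F\to0
$$
with $k\geq0$ even. K\"ohler and Weingart \cite{KW} defined their analytic torsion on compact manifolds and computed it on the Wolf spaces. The LeBrun--Salamon conjecture has since been proved (\cite{OAI}, \cite{HLW}), so there are no other compact examples of positive scalar curvature.

Far less is known for negative scalar curvature. Complete examples come in infinite dimensional families \cite{LeB}, and there are non-symmetric ones with an end of finite volume \cite{CRT}. Whether a complete example of finite volume has to be locally symmetric is open. The interesting cohomology now sits in the top degree. It is represented by solutions of a first order equation of Cauchy--Fueter type, which we call regular sections. On arithmetic quotients of symmetric spaces, the regular sections of moderate growth are the quaternionic modular forms (\cite{GW}, \cite{Pol}).

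Koecher's classical principle says that Siegel modular forms of degree at least two need no growth condition. Andreotti and Grauert \cite{AG} showed that Siegel modular varieties are pseudoconcave. For quaternionic modular forms on many arithmetic quotients, a Koecher principle was obtained by Narita \cite{Nar} from Fourier expansions. All these arguments use the group and the explicit shape of its cusps.

In this paper we show that in quaternionic K\"ahler geometry finiteness of the volume is enough. Let $n\geq3$ and let the scalar curvature be $-16n(n+2)$. Denote by $\Rh$ the difference between the curvature tensor $R$ and that of quaternionic hyperbolic space. The main results are the following.

\begin{itemize}
\item[(a)] On any end of finite volume, $R$ and the curvature of every antiselfdual bundle are in $L^2$, and every regular section has moderate growth (Corollary \ref{energy}, Theorem \ref{growth}). The end need not extend to a complete manifold.
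\item[(b)] A complete $M$ which is not locally quaternionic hyperbolic has finite volume if and only if $\Rh\in L^2$ (Corollary \ref{energy}).
\item[(c)] If $M$ is complete of finite volume, then at least half of $\int|\Rh|^2$ lies within distance $1$ of {\it any} compact set containing half of the volume. The same holds for the energy of every antiselfdual bundle (Theorem \ref{spread}).
\item[(d)] In this case the regular sections of a given weight form a finite dimensional space. Its dimension is bounded linearly in the number of unit balls needed to cover half of the volume (Theorem \ref{dimension}).
\end{itemize}

We know of no earlier result of type (a) or (d) for ends of unknown geometry. The curvature of such an end can be unbounded, and (a) is false in dimension four. We give examples for both facts.

The second section introduces closed hyperhermitian forms. Both antiselfdual curvature and regular sections produce closed positive ones. In the third section we prove that on a complete manifold {\it every} closed positive form $T$ satisfies
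$$
8(n-1)\,\inf_c\int_M(f-c)^2\,{\rm tr}\,T\;\leq\;\int_M|df|^2\,{\rm tr}\,T\,.
$$
For $T=g$ this is a weak form of the known spectral gap of negative quaternionic K\"ahler manifolds (compare \cite{Cor}, \cite{SW}, \cite{Hom}, \cite{KLZ}). The proof adapts Hilbert's proof of the Aleksandrov--Fenchel inequality, in the spirit of \cite{SvH}, to Baston's operator \cite{Bas}. The linear algebra and the notion of plurisubharmonicity are due to Alesker (\cite{Al1}, \cite{Al2}).

The fourth section contains the Koecher principle. The idea is that if $T$ had infinite mass in an end of finite volume, then $g+sT$ would have a bottleneck for small $s>0$, which a uniform Poincar\'e inequality forbids.

In the last section we treat complete manifolds of finite volume. For compact $M$ we bound the Hilbert polynomial of Salamon's complex; in the positive case a bound was found in \cite{SW2}. We do not decide whether non-symmetric manifolds of finite volume exist, and our method does not reach dimension eight.

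\section{Closed hyperhermitian forms}

Throughout, $(M,g)$ is a connected quaternionic K\"ahler manifold of dimension $4n$, $n\geq3$, with scalar curvature $-16n(n+2)$. Thus ${\rm Ric}=-4(n+2)g$, and the model space ${\bf H}H^n$ has sectional curvature in $[-4,-1]$. We write $\Delta={\rm div\,grad}$. Integrals without a measure are taken with respect to the volume. We use the locally defined bundles $H$ and $E$ as in \cite{Sal} and \cite{KW}, and identify $H$ with $H^*$.

A $2$--form is antiselfdual if it lies in the second summand of
$$
\Lambda^2T^*M\otimes{\bf C}\;=\;\Sym^2H\otimes\Lambda^2E^*\;\oplus\;\Lambda^2H\otimes\Sym^2E^*\,.
$$
A Hermitian bundle with a Hermitian connection is antiselfdual if its curvature is. By \cite{Sal} the curvature of $E$ and the tensor $\Rh$ are antiselfdual, and $R-\Rh$ is parallel. The curvature of $H$ is the same as on ${\bf H}H^n$ and has values in $\Sym^2H\otimes\sigma_E$. We shall use this in the following way:

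\begin{itemize}
\item[$(*)$] On a tensor product of copies of $H$, $E^*$ and antiselfdual bundles, the $\Sym^2H\otimes\Lambda^2E^*$--component of the curvature acts on the factors $H$ only, and in the same way as on ${\bf H}H^n$.
\end{itemize}

A real symmetric $2$--tensor is {\bf hyperhermitian} if it is invariant under the local almost complex structures $J_1,J_2,J_3$. At each point it is diagonal with respect to an orthogonal splitting into $n$ quaternionic lines. We call it positive if it is positive semidefinite, and definite if it is positive definite. The hyperhermitian forms are the real elements of $\Lambda^2H\otimes\Lambda^2E^*\cong\Lambda^2E^*$, where we let $g$ correspond to $\sigma_E$. Define
$$
A_1\wedge\dots\wedge A_n\;=:\;[A_1,\dots,A_n]\;\sigma_E^n\,.
$$
Then $[A,\dots,A]$ is the product of the $n$ eigenvalues of $A$. So the bracket is the mixed discriminant, and $[A,g,\dots,g]=\frac1{4n}{\rm tr}\,A$. By \cite[Section 1.1]{Al1} it is nonnegative on positive forms. Moreover, for definite $A_3,\dots,A_n$ the bilinear form $Q=[\,\cdot\,,\,\cdot\,,A_3,\dots,A_n]$ satisfies Aleksandrov's inequality
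\begin{equation}\label{alek}
Q(A,A)\,Q(g,g)\;\leq\;Q(A,g)^2\qquad\mbox{for all hyperhermitian }A\,.
\end{equation}

For real covectors $\xi,\eta$ let $\xi\cdot\eta$ be the orthogonal projection of $\xi\otimes\eta$ to the hyperhermitian forms. Let $\Hess f$ be the projection of $\nabla df$. We have $\xi\cdot\xi=\frac14|\xi|^2P$, where $P$ is the orthogonal projection onto a quaternionic line, and $P\wedge P=0$. Polarizing this gives
\begin{equation}\label{null}
(\xi\cdot\eta)\wedge(\xi\cdot\eta)\;=\;-\tfrac12\,(\xi\cdot\xi)\wedge(\eta\cdot\eta)\,.
\end{equation}

\begin{defin}
A section $\Psi$ of $\Lambda^{2p}E^*$ is {\bf closed} if the image $D\Psi$ of $\nabla\Psi$ in $H\otimes\Lambda^{2p+1}E^*$ vanishes.
\end{defin}

The metric is closed. By the Leibniz rule, wedge products of closed sections are closed.

\begin{lemma}\label{parts}
Let $A_2,\dots,A_n$ be closed hyperhermitian forms and let $f$ be a smooth function. The vector field $Y$ defined by $\xi(Y)=[\xi\cdot df,A_2,\dots,A_n]$ has divergence $[\Hess f,A_2,\dots,A_n]$.
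\end{lemma}

\beginProof
Choose a symplectic basis $h_0,h_1$ of $H$ and write covectors as $\xi=h_0\otimes\xi_0+h_1\otimes\xi_1$. Up to a constant factor, $\xi\cdot\eta=\xi_0\wedge\eta_1-\xi_1\wedge\eta_0$. Put $\Psi=A_2\wedge\dots\wedge A_n$ and let $\theta^\nu$ be a coframe. The difference of the two sides, multiplied by $\sigma_E^n$, equals $\sum_\nu(\theta^\nu\cdot df)\wedge\nabla_\nu\Psi$. This vanishes, because $D\Psi=0$ means $\sum_\nu\theta^\nu_i\wedge\nabla_\nu\Psi=0$ for $i=0,1$.
\endProof

\begin{lemma}\label{baston}
For every smooth function $f$ the form $\square f:=\Hess f+2fg$ is closed.
\end{lemma}

This is a special case of the fact that Baston's sequence is a complex \cite{Bas}. We give a proof because the constant $2$ matters.

\beginProof
Let $\tau\in H^{\otimes3}\otimes\Lambda^3E^*$ be obtained from $\nabla^3f$ by alternating the factors $E^*$. As $\nabla df$ is symmetric, $\tau$ is skew in the last two factors $H$. As $\Lambda^3H=0$, it is then determined by its symmetrization in the first two factors. That symmetrization comes from the $\Sym^2H\otimes\Lambda^2E^*$--component of the curvature applied to $df$. By $(*)$, $D\square f$ is therefore a pointwise linear function of $df$, the same on $M$ as on ${\bf H}H^n$.

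On ${\bf H}H^n$ the Hessian of a Busemann function $b$ has the eigenvalue $0$ on $\nabla b$, the eigenvalue $2$ on the $J_a\nabla b$, and $1$ on the complement. Hence $\square e^{-2b}=0$. Since $db$ can point in any direction, the linear function is zero.
\endProof

\begin{prop}\label{stress}
Let $F$ be an antiselfdual $2$--form with values in a Euclidean bundle with metric connection, and assume $d^\nabla F=0$. Then
$$
T_F(X,Y)\;:=\;\langle X\lrcorner F,\,Y\lrcorner F\rangle
$$
is a closed positive hyperhermitian form with ${\rm tr}\,T_F=2|F|^2$. This applies to the curvature of any antiselfdual bundle and to $\Rh$.
\end{prop}

\beginProof
The form $F$ is invariant under the $J_a$, so only closedness needs a proof. Use indices $a,b,\dots$ for $E$ and $i,j,l$ for $H$, and write $F_{ai,bj}=\epsilon_{ij}F_{ab}$ with $F_{ab}$ symmetric. The Bianchi identity reads
$$
\epsilon_{jl}\nabla_{ai}F_{bc}+\epsilon_{li}\nabla_{bj}F_{ca}+\epsilon_{ij}\nabla_{cl}F_{ab}=0\,.
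$$
Taking $i=j\neq l$ shows that $\nabla_{ai}F_{bc}$ is symmetric in $a,b$. As a section of $\Lambda^2E^*$, the form $T_F$ is a constant multiple of $\sigma^{cd}\langle F_{ac},F_{bd}\rangle$. Applying $\nabla_{ei}$ gives one term which is symmetric in $e,a$ and one which is symmetric in $e,b$. Both disappear on alternating $e,a,b$.
\endProof

The second source of closed positive forms is the top degree of Salamon's complex.

\begin{defin}
Let $m\geq2$ be even and let $\F$ be antiselfdual. A section $\phi$ of $\Sym^mH\otimes\F$ is {\bf regular} if $\nabla\phi$ has values in $E^*\otimes\Sym^{m+1}H\otimes\F$. We denote the space of regular sections by $\OO_m(M,\F)$.
\end{defin}

For $m=k+2n$ this is the kernel of the operator $\delta_\F$ of \cite{KW} in degree $2n$. So for compact $M$ we have $\OO_{k+2n}(M,\F)\cong H^{2n,k}(M,\F)$. On locally symmetric spaces regularity is Schmid's equation.

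\begin{prop}\label{psh}
Let $\phi\in\OO_m(M,\F)$, $\a:=\frac2{m+2}$ and $\varepsilon>0$. Then $u:=(\varepsilon+|\phi|^2)^{\a/2}$ satisfies $\square u\geq0$. In particular $\Delta u+8nu\geq0$.
\end{prop}

\beginProof
We first show
\begin{equation}\label{wave}
\Hess\phi\;=\;-(m+2)\,g\otimes\phi\,.
\end{equation}
The part of $\nabla^2\phi$ which is skew in the two factors $E^*$ lies in $\Lambda^2E^*\otimes H\otimes\Sym^{m+1}H\otimes\F$. The symmetrization $H\otimes\Sym^{m+1}H\to\Sym^2H\otimes\Sym^mH$ is injective, since a tensor skew in slots $1,2$ and symmetric in slots $2,3$ is zero. So this part of $\nabla^2\phi$ is determined by the $\Sym^2H\otimes\Lambda^2E^*$--component of the curvature applied to $\phi$. By $(*)$ and Schur's lemma, $\Hess\phi=c\,g\otimes\phi$.

The constant $c$ depends only on $m$ and on the factor in the curvature of $H$. With our normalization this factor does not depend on $n$, so we may compute $c$ on ${\bf H}H^1$ with the metric $(dx^2+dy^2)/4y^2$. There regularity is the conformally invariant massless field equation. In the standard orthonormal frame a constant Euclidean solution becomes $y^s\phi_0$ with $s=\frac m2+1$. Its rough Laplacian is
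$$
4\left(s(s-3)-\tfrac m2\big(\tfrac m2+1\big)\right)y^s\phi_0\;=\;-4(m+2)\,y^s\phi_0\,.
$$
This proves (\ref{wave}).

Next we need the refined Kato inequality of Stein and Weiss \cite{StW} along each quaternionic line $\ell\subset T_xM$. A unit vector $X\in\ell$ can be written as $(h_0\otimes e_0+h_1\otimes e_1)/\sqrt2$ with orthonormal pairs $h_i$ and $e_i$. The restriction of $\nabla\phi$ to $\ell$ consists of two elements $\psi_0,\psi_1$ of $\Sym^{m+1}H\otimes\F$, and
$$
|\nabla\phi|^2_\ell=|\psi_0|^2+|\psi_1|^2\,,\qquad\nabla_X\phi=(p_0\psi_0+p_1\psi_1)/\sqrt2\,.
$$
Here $p_i:\Sym^{m+1}H\to\Sym^mH$ contracts the first slot with $h_i$. We have $\sum p_i^*p_i=1$. By Schur's lemma and a comparison of traces, $\sum p_ip_i^*=\frac{m+2}{m+1}$. Hence $(2-\a)|\nabla_X\phi|^2\leq|\nabla\phi|_\ell^2$.

Put $v=(\varepsilon+|\phi|^2)^{1/2}$ and let $\Delta_\ell$ be the trace of the Hessian over $\ell$. Since $|dv(X)|\leq|\nabla_X\phi|$, equation (\ref{wave}) gives
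$$
v\,\Delta_\ell v+|dv|^2_\ell\;=\;|\nabla\phi|_\ell^2-4(m+2)|\phi|^2\;\geq\;(2-\a)|dv|^2_\ell-4(m+2)v^2\,.
$$
Thus $\Delta_\ell v^\a\geq-4\a(m+2)v^\a=-8v^\a$. This is the claim, because $\Delta_\ell u=4\,\Hess u(X,X)$.
\endProof

\section{A Poincar\'e inequality for closed positive forms}

In this section $M$ is complete as a metric space and has a compact smooth boundary, which may be empty. Let $0\leq p\leq n-2$. To closed positive forms $T_1,\dots,T_p$ we associate the measure
$$
\mu\;=\;\mu_{T_1,\dots,T_p}\;:=\;[T_1,\dots,T_p,g,\dots,g]\;d{\rm vol}\,.
$$
Assume for the moment that the $T_j$ are definite. Put $Q:=[\,\cdot\,,\,\cdot\,,T_1,\dots,T_p,g,\dots,g]$ and
$$
Lf:=\frac{Q(\Hess f,g)}{Q(g,g)}\,,\qquad
\Gamma(f,h):=\frac{Q(df\cdot dh,g)}{Q(g,g)}\,,\qquad
\EE(f):=\int\Gamma(f)\,d\mu\,,
$$
where $\Gamma(f)=\Gamma(f,f)$. The operator $L$ is elliptic. By Lemma \ref{parts} we have $\int h\,Lf\,d\mu=-\int\Gamma(f,h)\,d\mu$ for $h$ with compact support in the interior.

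We have no control over the ellipticity of $L$, but there is an upper bound. If $P$ is the projection onto a quaternionic line, then $g-P$ is positive and $(g-P)^{n-p}=g^{n-p}-(n-p)P\wedge g^{n-p-1}$. Hence $(n-p)Q(P,g)\leq Q(g,g)$, that is
\begin{equation}\label{gamma}
\Gamma(f)\;\leq\;\frac{|df|^2}{4(n-p)}\,.
\end{equation}

The following Bochner inequality is the main step. No derivative of the $T_j$ and no curvature term appears in it.

\begin{prop}\label{bochner}
For smooth $f$, and for Lipschitz $\chi$ with compact support in the interior,
$$
2\int\chi^2\,\Gamma(f)\,d\mu\;\leq\;\int\big(\chi Lf+\Gamma(\chi,f)\big)^2d\mu
\;+\;\tfrac18\int|d\chi|^2\,\Gamma(f)\,d\mu\,.
$$
\end{prop}

\beginProof
Set $A=\Hess f$ and $Z=d\chi\cdot df$. By Lemma \ref{baston} the form $A+2fg$ is closed, so it may be used as one of the $A_j$ in Lemma \ref{parts}. Integrating against $\chi^2$ gives
$$
\int\chi^2Q(A,A+2fg)\;=\;-2\int\chi\,Q(Z,A+2fg)\,.
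$$
Using $g$ instead and integrating against $\chi^2f$ gives
$$
\int\chi^2f\,Q(A,g)\;=\;-\int\chi^2Q(df\cdot df,g)-2\int\chi f\,Q(Z,g)\,.
$$
We subtract twice the second equation from the first and find
$$
2\int\chi^2\,\Gamma(f)\,d\mu\;=\;\int Q(\chi A+Z,\chi A+Z)-\int Q(Z,Z)\,.
$$
By (\ref{alek}) the first integrand is at most $(\chi Lf+\Gamma(\chi,f))^2Q(g,g)$. By (\ref{null}) and $d\chi\cdot d\chi\leq\frac14|d\chi|^2g$,
$$
-Q(Z,Z)\;=\;\tfrac12\,Q(d\chi\cdot d\chi,df\cdot df)\;\leq\;\tfrac18\,|d\chi|^2\,\Gamma(f)\,Q(g,g)\,.
$$
\endProof

Call a function {\bf admissible} if it is smooth, has finite energy $\EE$, and has vanishing conormal derivative with respect to $\Gamma$ along $\partial M$. It need not lie in $L^2(\mu)$. Norms in this section are those of $L^2(\mu)$.

\begin{lemma}\label{spectral}
Let $\lambda>0$ and assume $\lambda\,\EE(v)\leq\|Lv\|^2$ for all admissible $v$. Then every Lipschitz function $f$ whose differential has compact support in the interior satisfies $\lambda\inf_{c\in{\bf R}}\|f-c\|^2\leq\EE(f)$.
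\end{lemma}

\beginProof
Close the form $\EE$ on the smooth functions of compact support, allowing the support to meet the boundary. Let $\mathcal L\geq0$ be the associated selfadjoint extension of $-L$. By elliptic regularity, functions with bounded spectral support are admissible. Hence the spectrum of $\mathcal L$ lies in $\{0\}\cup[\lambda,\infty)$. Its kernel contains only constants.

By approximation on a compact set we may take $f$ smooth. Then $Lf$ has compact support and integral zero. So there is $v\perp\ker\mathcal L$ in the domain of $\mathcal L$ with $Lv=Lf$. The function $f-v$ is admissible and is killed by $L$. By assumption it is a constant $c$. Thus $\lambda\|f-c\|^2=\lambda\|v\|^2\leq\EE(v)=\EE(f)$.
\endProof

\begin{theor}\label{poincare}
Let $M$ be complete without boundary. Let $T_1,\dots,T_p$ be closed positive forms, $0\leq p\leq n-2$, and let $\mu=\mu_{T_1,\dots,T_p}$. Every Lipschitz function $f$ whose differential has compact support satisfies
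$$
8(n-p)\,\inf_{c\in{\bf R}}\int(f-c)^2\,d\mu\;\leq\;\int|df|^2\,d\mu\,.
$$
In particular, if $K$ is compact and $K_t$ denotes its closed $t$--neighbourhood, then
\begin{equation}\label{expand}
4(n-p)\,\min\big\{\mu(K),\,\mu(M\setminus K_1)\big\}\;\leq\;\mu(K_1\setminus K)\,.
\end{equation}
\end{theor}

\beginProof
Assume first that the $T_j$ are definite. Apply Proposition \ref{bochner} with cutoff functions $\chi_j\nearrow1$ such that $|d\chi_j|\leq1/j$. By (\ref{gamma}) and the Cauchy--Schwarz inequality the terms containing $d\chi_j$ tend to zero, so $2\,\EE(v)\leq\|Lv\|^2$ for all admissible $v$. Lemma \ref{spectral} and (\ref{gamma}) now give the inequality.

In general, replace $T_j$ by $T_j+\varepsilon g$. This increases the left hand side, and the right hand side converges as $\varepsilon\to0$. For (\ref{expand}) take $f=\min\{1,d(\cdot,K)\}$ and use $c^2+(1-c)^2\geq\frac12$.
\endProof

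We write $B_t(x)$ for the closed ball of radius $t$, and $B_t$ if the centre is a fixed base point.

\begin{cor}\label{infinite}
Let $M$ be complete without boundary and of infinite volume. Every closed positive form $T$ satisfies $\mu_T(B_{t+1})\geq(8n-7)\,\mu_T(B_t)$. In particular $\mu_T(M)=\infty$ unless $T=0$.
\end{cor}

\beginProof
The measure $\mu_{T+\varepsilon g}$ is infinite. So for $f$ of compact support, the infimum in Theorem \ref{poincare} is attained at $c=0$. Letting $\varepsilon\to0$ we get $8(n-1)\int f^2d\mu_T\leq\int|df|^2d\mu_T$. Take $f=\max\{0,1-d(\cdot,B_t)\}$.
\endProof

\section{The Koecher principle}

\begin{defin}
An {\bf end of finite volume} is a connected quaternionic K\"ahler manifold $U$ of dimension $4n\geq12$ and scalar curvature $-16n(n+2)$ which has a compact smooth boundary, is complete as a metric space, and has finite volume.
\end{defin}

We allow the boundary to be empty, so complete manifolds of finite volume are included. All objects on $U$ are smooth up to the boundary. They are not required to extend any further.

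\begin{theor}\label{koecher}
Let $T_1,\dots,T_p$ be closed positive forms on an end $U$ of finite volume, with $1\leq p\leq n-2$. Then $\mu=\mu_{T_1,\dots,T_p}$ is a finite measure, and $\mu(U\setminus B_t)$ decays exponentially in $t$.
\end{theor}

\beginProof
Adding $g$, we may assume the $T_j$ definite. For $s\in[0,1]$ let $\mu_s,L_s,\Gamma_s,\EE_s$ and $\|\cdot\|_s$ be associated to the forms $T_1,\dots,T_{p-1},g+sT_p$. Thus $\mu_s=\mu_0+s\mu$. The measure $\mu_0$ is finite: it is the volume for $p=1$, and for $p>1$ we use induction. We claim that there are $\lambda,s_0>0$ with
\begin{equation}\label{uniform}
\lambda\,\EE_s(v)\;\leq\;\|L_sv\|_s^2
\end{equation}
for all $s\leq s_0$ and all $v$ admissible for $L_s$.

Fix a function $0\leq\chi\leq1$ which vanishes near $\partial U$ and equals $1$ outside a compact set $K$. Take compactly supported $\chi_j\nearrow1$ with $|d\chi_j|\leq1/j$. Apply Proposition \ref{bochner} to $\chi\chi_j$ and let $j\to\infty$. In view of (\ref{gamma}) this gives
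\begin{equation}\label{fredholm}
\EE_s(v)\;\leq\;\|L_sv\|_s^2+C_0\int_K\Gamma_s(v)\,d\mu_s
\end{equation}
for admissible $v$, with $C_0$ depending only on $\chi$.

If the claim fails, there are $s_i\to0$ and admissible $v_i$ with $\EE_{s_i}(v_i)=1$ and $\|L_{s_i}v_i\|_{s_i}\to0$. The coefficients of $L_{s_i}$ converge smoothly on compact sets to those of $L_0$. After subtracting constants, the $v_i$ are therefore bounded in $W^{2,2}$ on each compact set, by the elliptic estimates for the conormal problem. A subsequence converges in $W^{1,2}$ on compact sets to a function $v$. It satisfies $\EE_0(v)\leq1$, and $\int\Gamma_0(v,h)\,d\mu_0=0$ for all $h\in W^{1,2}$ of compact support. By (\ref{fredholm}), $v$ is not constant. But taking $h=\chi_j\arctan v$ yields
$$
\int\chi_j\,\frac{\Gamma_0(v)}{1+v^2}\,d\mu_0\;\leq\;\frac\pi2\,\EE_0(\chi_j)^{1/2}\,,
$$
and the right hand side tends to zero because $\mu_0$ is finite. This contradiction proves (\ref{uniform}).

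Now use Lemma \ref{spectral} as in the proof of (\ref{expand}). There is a constant $C$ such that for all $s\leq s_0$ and all large $t$
\begin{equation}\label{neck}
\min\big\{\mu_s(B_t),\,\mu_s(U\setminus B_{t+1})\big\}\;\leq\;C\,\mu_s(B_{t+1}\setminus B_t)\,.
\end{equation}
Suppose $\mu(U)=\infty$. For every $s>0$ the minimum is then $\mu_s(B_t)$. Letting $s\to0$ we obtain $\mu_0(B_t)\leq C\mu_0(B_{t+1}\setminus B_t)$ for all large $t$. This is impossible for a finite nonzero measure. Hence $\mu$ is finite.

Finally take $s=s_0$. For large $t$ the minimum in (\ref{neck}) is the second entry, and so $\mu_{s_0}(U\setminus B_{t+1})\leq\frac C{C+1}\,\mu_{s_0}(U\setminus B_t)$.
\endProof

\begin{cor}\label{energy}
On an end of finite volume, the Riemannian curvature and the curvature of every antiselfdual bundle are square integrable.

Let $M$ be complete without boundary. Let $F$ be $\Rh$ or the curvature of an antiselfdual bundle, and assume $F\not\equiv0$. Then $F\in L^2$ if and only if $M$ has finite volume.
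\end{cor}

\beginProof
Apply Theorem \ref{koecher} and Corollary \ref{infinite} to the form $T_F$ of Proposition \ref{stress}, and recall that $R-\Rh$ is parallel.
\endProof

For regular sections we also need a mean value inequality. If $u\geq0$ satisfies $\Delta u\geq-8nu$ and $x$ has distance more than $5$ from the boundary, then
\begin{equation}\label{mean}
u(x)\;\leq\;\frac{C(n)}{\vol B_1(x)}\int_{B_1(x)}u\,.
\end{equation}
This is the inequality of Li and Schoen \cite{LS} for subharmonic functions under a lower Ricci bound, applied to $u(x)e^{\sqrt{8n}\,y}$ on $M\times{\bf R}$. By Proposition \ref{psh} with $\varepsilon\to0$, it holds for $u=|\phi|^\a$ when $\phi$ is regular.

\begin{theor}\label{growth}
Let $U$ be an end of finite volume and let $\phi\in\OO_m(U,\F)$. Then $|\phi|^{2/(m+2)}$ is integrable. Moreover $\phi$ has moderate growth:
$$
|\phi(x)|\;\leq\;C_\phi\,e^{c(n)(m+2)\,d(x,x_0)}\,.
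$$
\end{theor}

\beginProof
Let $u$ be as in Proposition \ref{psh} and put $w=\Delta u+8nu={\rm tr}\,\square u\geq0$. The form $\square u$ is closed and positive, so $w$ is integrable by Theorem \ref{koecher}. Take $\chi_j$ as before, equal to $1$ near the boundary. For $t>0$,
$$
\int\chi_j^2\,\frac t{t+u}\,\Delta u\;\geq\;
t\int\Big|\frac{\chi_j\,du}{t+u}-d\chi_j\Big|^2-t\int|d\chi_j|^2-\int_{\partial U}|du|\,.
$$
Insert $\Delta u=w-8nu$ and drop the square. Let first $j\to\infty$, using $\vol U<\infty$, and then $t\to\infty$. We obtain
\begin{equation}\label{lone}
8n\int_Uu\;\leq\;\int_Uw+\int_{\partial U}|du|\;<\;\infty\,.
\end{equation}
The Bishop--Gromov inequality, applied along a chain of balls, gives $\vol B_1(x)\geq c_Ue^{-c(n)d(x,x_0)}$ with $c_U>0$. The pointwise bound now follows from (\ref{mean}).
\endProof

{\bf Example:} Let $X$ be a compact hyperk\"ahler manifold of dimension $4n-4$ whose K\"ahler forms $\omega_a$ have integral periods. Let $\theta_a$ be connection forms on a $3$--torus bundle over $X$ with $d\theta_a=2\omega_a$. The metric
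$$
dr^2+e^{-2r}g_X+e^{-4r}(\theta_1^2+\theta_2^2+\theta_3^2)\,,\qquad r\geq0\,,
$$
is quaternionic K\"ahler (see \cite{Fow}) and defines an end of finite volume. If $X$ is not flat, its curvature grows like $e^{2r}$. So square integrability cannot be improved to boundedness in Corollary \ref{energy}.

{\bf Example:} A real hyperbolic cusp of dimension four is conformal to $({\bf R}^3/{\bf Z}^3)\times[1,\infty)$ with coordinates $x_1,x_2,x_3,y$. Put $z=y+ix_1$. For one choice of sign, $d\,{\rm Re}\big(e^{2\pi z}(dx_2\pm i\,dx_3)\big)$ is antiselfdual. It defines an antiselfdual line bundle of infinite energy. For the other sign it is a regular section of $\Sym^2H$ of doubly exponential growth. Thus the Koecher principle fails for $n=1$.

\section{Manifolds of finite volume}

In this section $M$ is complete without boundary and has finite volume. It may be compact. The letter $C$ denotes constants depending only on $n$.

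\begin{theor}\label{spread}
Let $K\subset M$ be compact with $\vol K\geq\frac12\vol M$. For every closed positive form $T$ and every integer $t\geq1$,
$$
\mu_T(M\setminus K_t)\;\leq\;\tfrac12\,3^{1-t}\,\mu_T(M)\,.
$$
In particular, for $F$ as in Proposition \ref{stress},
$$
\int_M|F|^2\;\leq\;2\int_{K_1}|F|^2\,.
$$
\end{theor}

\beginProof
By Theorem \ref{koecher} we can scale $T\neq0$ so that $\mu_T(M)=\vol M=:V$. Put $\mu=\mu_{T+g}$ and $a_t=\mu(M\setminus K_t)$ for $t\geq0$. Then $a_t\leq\frac32V$ and $\mu(K_t)\geq\frac12V\geq\frac13a_{t+1}$. So (\ref{expand}) gives $\frac83a_{t+1}\leq a_t-a_{t+1}$. Hence $a_t\leq\frac32\,3^{-t}V$.
\endProof

Dehn filling \cite{And} and branched covers \cite{FP} produce compact Einstein metrics by modifying a hyperbolic metric on a small part of the volume. Theorem \ref{spread} shows that a quaternionic K\"ahler metric cannot keep its deviation from ${\bf H}H^n$, measured in $L^2$, confined to such a part.

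Let $N(M)$ be the least number of unit balls whose union contains at least half of the volume of $M$.

\begin{theor}\label{dimension}
For every antiselfdual bundle $\F$ and every even $m\geq2$,
$$
\dim\OO_m(M,\F)\;\leq\;C^m\cdot\rk\F\cdot N(M)\,.
$$
\end{theor}

\beginProof
We combine Siegel's method (cf.\ \cite{AG}) with P.~Li's trace argument \cite{Li}. Let $K$ be a union of $N(M)$ unit balls containing half of the volume. Let $\{x_j\}$ be a maximal $1$--separated subset of their centres. The balls $B_3(x_j)$ cover $K_1$. By the Bishop--Gromov inequality, no point lies in more than $C$ of the balls $B_6(x_j)$. By \cite[Theorem 6.33]{CC} there are functions $0\leq\psi_j\leq1$, equal to $1$ on $B_3(x_j)$ and supported in $B_4(x_j)$, with $|\Delta\psi_j|\leq C$.

Let $\phi$ be regular, and let $u$ and $w$ be as in the proof of Theorem \ref{growth}. By (\ref{lone}) and Theorem \ref{spread},
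$$
8n\int_Mu\;\leq\;\int_Mw\;\leq\;2\sum_j\int\psi_jw\;=\;2\sum_j\int u\,(\Delta\psi_j+8n\psi_j)\,.
$$
Letting $\varepsilon\to0$ we find
\begin{equation}\label{double}
\int_M|\phi|^\a\;\leq\;C\sum_j\int_{B_4(x_j)}|\phi|^\a\,.
\end{equation}

Let $S\subset\OO_m(M,\F)$ be a finite dimensional subspace. Consider on $S$ the Hermitian forms $q_j=\int_{B_4(x_j)}|\phi|^2$ and $q'_j=\int_{B_5(x_j)}|\phi|^2$, and put $v_j=\vol B_5(x_j)$. By (\ref{mean}), Jensen's inequality and volume comparison,
$$
|\phi(x)|^2\;\leq\;C^{m+2}\,q_j'(\phi)/v_j\qquad\mbox{for }x\in B_4(x_j)\,.
$$
The evaluation map at $x$ has rank at most $(m+1)\rk\F$. So the trace of $q_j$ with respect to $q_j'$ on $S/\ker q'_j$ is at most $b:=C^{m+2}(m+1)\rk\F$. For any $\eta>0$, we therefore have $q_j\leq\eta q'_j$ on a subspace $S_j\subset S$ of codimension at most $b/\eta$.

For $\phi\in S_j$, H\"older's inequality and (\ref{mean}) give
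$$
\int_{B_4(x_j)}|\phi|^\a\;\leq\;v_j\Big(\frac{q_j(\phi)}{v_j}\Big)^{\a/2}
\leq\;\eta^{\a/2}\,v_j\sup_{B_5(x_j)}|\phi|^\a\;\leq\;C\eta^{\a/2}\int_{B_6(x_j)}|\phi|^\a\,.
$$
If $\phi$ lies in all $S_j$, then (\ref{double}) shows $\int_M|\phi|^\a\leq C_1\eta^{\a/2}\int_M|\phi|^\a$ with $C_1=C_1(n)$. The integral is finite by Theorem \ref{growth}. For $\eta=(2C_1)^{-(m+2)}$ it follows that $\phi=0$. Hence $\dim S\leq N(M)\,b/\eta$.
\endProof

Finally let $M$ be compact. For even $k>0$ the untwisted Salamon complex has cohomology only in degree $2n$ (\cite{NN}, \cite{SW}; see \cite[Section 2]{KW}). By the index theorem and \cite[Proposition 2.2]{KW},
$$
P(k)\;:=\;\dim H^{2n,k}(M)\;=\;\pm\int_M\hat A(M)\,{\rm ch}(\Sym^{n+k}H)\,,
$$
with a sign independent of $k$. This is the Hilbert polynomial of $M$. It has degree $2n+1$.

\begin{cor}\label{hilbert}
Let $M$ be compact. All coefficients of $P$ are bounded in absolute value by $C\,N(M)$, and
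$$
\int_M|R|^2\;\leq\;C\,N(M)\,.
$$
In particular, if the points $x$ with $\vol B_1(x)\geq v$ fill at least half of the volume, then $\int_M|R|^2\leq Cv^{-1}\vol M$, whatever the geometry of the other half.
\end{cor}

\beginProof
Theorem \ref{dimension} bounds $P(2),P(4),\dots,P(4n+4)$, and interpolation bounds the coefficients. Write $-c_2(H)=x^2$ and $l=n+k+1$, so that ${\rm ch}(\Sym^{n+k}H)=\sinh(lx)/\sinh x$. Up to nonzero universal factors, the coefficients of $l^{2n+1}$ and $l^{2n-1}$ in $P$ are
$$
\int_Mx^{2n}\qquad\mbox{and}\qquad\int_M\big(p_1(M)+4x^2\big)\,x^{2n-2}\,,
$$
where $p_1(M)=2nx^2-2c_2(E)$. The class $x^2$ is represented by a nonzero universal multiple of the fundamental $4$--form. Since $E$ is antiselfdual, $\int c_2(E)x^{2n-2}$ is a nonzero universal multiple of the Yang--Mills energy of $E$ (see \cite{MS}). So this energy and the volume are at most $C\,N(M)$, and together they control $\int|R|^2$.

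For the last statement, take a maximal $1$--separated set among the points with $\vol B_1(x)\geq v$. By volume comparison it has at most $Cv^{-1}\vol M$ elements, and the unit balls around them cover half of the volume.
\endProof

\end{document}
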